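\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,fullpage}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\DeclareMathOperator{\row}{Row}
\DeclareMathOperator{\spro}{SPro}
\newcommand{\A}{\mathbf{A}}
\newcommand{\T}{\mathbf{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Hist}{\mathcal{H}}

\begin{document}

\title{Superpromotion and Rotation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that superpromotion on $n\times n$ alternating sign matrices and rowmotion on totally symmetric self-complementary plane partitions each rotate a noncrossing object on $3n-2$ points, namely a Grassmann necklace. This solves two resonance problems that go back to J.~Striker and N.~Williams. For alternating sign matrices, we prove that superpromotion carries the four frozen corners onto one another by quarter-turns. For totally symmetric self-complementary plane partitions, we embed rowmotion into rowmotion on a cube of side $2n-1$. In both cases, it follows that every orbit length has a common factor with $3n-2$. We also attach a rotating necklace to plane partitions in an arbitrary box.
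\end{abstract}

\maketitle

\section{Introduction}

In this paper, we explain the role of the number $3n-2$ in the dynamics of alternating sign matrices (ASMs) and totally symmetric self-complementary plane partitions (TSSCPPs).

In~\cite{SW}, J.~Striker and N.~Williams defined an action called superpromotion ($\spro$) on $n\times n$ ASMs, and compared it with rowmotion ($\row$) on TSSCPPs in a $2n\times2n\times2n$ box. In their data, the orbit lengths of both actions are small multiples of divisors of $3n-2$. Their model for this behavior was B.~Wieland's gyration~\cite{Wieland}, which has long and irregular orbits but rotates a noncrossing matching on $2n$ points. They asked for noncrossing objects on $3n-2$ points that would do the same for their two actions. They also asked for such an object on $a+b+c-1$ points for plane partitions in an $a\times b\times c$ box. One kind of object serves in all three cases.

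\begin{definition}[A.~Postnikov~\cite{Postnikov}]
A \emph{Grassmann necklace} on $q$ points is a sequence $(N_t)_{t\in\Z/q}$ of subsets of $\Z/q$, all of the same size, such that $N_t\setminus\{t\}\subseteq N_{t+1}$ for all $t$. Its \emph{rotation} is the necklace $(N_{t+1}-1)_{t\in\Z/q}$.
\end{definition}

Necklaces are noncrossing: for any $t$ and $u$, the sets $N_t\setminus N_u$ and $N_u\setminus N_t$ lie in disjoint arcs of the circle. They can also be drawn as planar graphs with $q$ external vertices (see Section~\ref{sec:necklaces}).

\begin{theorem}\label{thm:main}
Let $n\geq2$. Each of the following admits an explicit map to Grassmann necklaces on $q$ points that takes the action to rotation by one step:
\begin{enumerate}
\item $n\times n$ ASMs under $\spro$, with $q=3n-2$;
\item TSSCPPs in a $2n\times2n\times2n$ box under $\row$, with $q=3n-2$;
\item plane partitions in an $a\times b\times c$ box under $\row$, with $q=a+b+c-1$.
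\end{enumerate}
In (1) and (2), no necklace in the image is fixed by rotation.
\end{theorem}

If an orbit had length coprime to $q$, its necklace would be fixed by rotation. We therefore obtain the analogue for ASMs and TSSCPPs of the Cameron--Fon-der-Flaass conjecture.

\begin{corollary}\label{cor:gcd}
For $n\geq 2$, the length of every orbit in (1) and (2) has a common factor with $3n-2$. If $3n-2$ is prime, it divides the length of every orbit.
\end{corollary}

Parts (1) and (2) come from two different structural theorems. For ASMs, we show that superpromotion turns the boundary of the ASM poset through a right angle in about $n$ steps (Theorem~\ref{thm:quarter}). The simplest instance reads as follows: if the $1$ in the last column of $A$ is in row $i$, then the $1$ in the first row of $\spro^{n-1}(A)$ is in column $i$. For TSSCPPs, we show that rowmotion is a subsystem of rowmotion on plane partitions in a cube of side $2n-1$ (Theorem~\ref{thm:unfold}). Part (3) is a short deduction from a theorem of O.~Pechenik.

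Like the link pattern of a fully-packed loop configuration, the necklace does not determine the object in general. This is unavoidable, because the actions do not in general have order $q$. In particular, our results do not give a bijection between ASMs and TSSCPPs.

Section~\ref{sec:definitions} describes the posets and actions, and Section~\ref{sec:history} reviews earlier work. Section~\ref{sec:machinery} sets up the tools common to the three cases. We treat plane partitions in Section~\ref{sec:pp}, where the method is easiest to see, then ASMs in Section~\ref{sec:asm} and TSSCPPs in Section~\ref{sec:tsscpp}.

\section{Definitions}\label{sec:definitions}

\subsection{Toggles and Rowmotion}
We write $\N=\{0,1,2,\ldots\}$, and $J(\mathcal P)$ for the set of order ideals of a finite poset $\mathcal P$. To \emph{toggle} $p$ in an order ideal is to change its membership if all lower covers of $p$ are present and all upper covers of $p$ are absent, and otherwise to do nothing. Two toggles commute unless their elements form a cover. The ideal $\row(I)$ is generated by the minimal elements of $\mathcal P\setminus I$. Equivalently, $\row$ toggles every element once, from top to bottom~\cite{CF}.

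\subsection{The ASM Poset}
Let $\Phi^+(A_k)=\{e_i-e_j:1\leq i<j\leq k+1\}$ be the type $A$ root poset. The ASM poset $\A_n$ of~\cite{SW} is a union of the layers $\Phi^+(A_1),\ldots,\Phi^+(A_{n-1})$. We give the root $e_i-e_j$ of $\Phi^+(A_k)$ the coordinates $(k+1-j,\ j-i-1,\ i-1,\ n-1-k)$. Then
\[
\A_n=\{x=(x_0,x_1,x_2,x_3)\in\N^4: x_0+x_1+x_2+x_3=n-2\},
\]
and one goes up a cover by moving one unit from $x_0$ or $x_2$ to $x_1$ or $x_3$.

We fix the usual bijection with ASMs~\cite{EKLP}. The elements with $(1+x_2+x_3,\,1+x_1+x_2)=(i,j)$ form a chain. If $I$ contains $m_{ij}$ of them, then the ASM $(a_{ij})$ of $I$ is determined by its height function
\begin{equation}\label{eq:height}
i+j-2\sum_{i'\leq i,\ j'\leq j}a_{i'j'}=|i-j|+2m_{ij}\qquad(1\leq i,j\leq n-1).
\end{equation}

\begin{definition}[J.~Striker, N.~Williams]
\emph{Superpromotion} toggles the layers of $\A_n$ in increasing order of $x_3$. It toggles each layer from left to right, that is, in increasing order of $x_2-x_0$.
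\end{definition}

\begin{definition}
The \emph{frame} of $\A_n$ is the set of elements with at least one zero coordinate. The \emph{quarter-turn} is the order-reversing bijection $\rho(x_0,x_1,x_2,x_3)=(x_1,x_2,x_3,x_0)$.
\end{definition}

The frame consists of the top and bottom elements of the chains above. It therefore records which entries of the height function take their largest or smallest possible values, and these entries form the four frozen corners of the ASM. The map $\rho$ sends the chain at $(i,j)$ to the chain at $(n-j,i)$.

\subsection{The TSSCPP Poset}
The TSSCPP poset $\T_n$ of~\cite{SW} has the same layers, with $e_i-e_j\in\Phi^+(A_k)$ covered by $e_i-e_j\in\Phi^+(A_{k+1})$. Consider the \emph{pyramid}
\[
\Pi=\{(p_1,p_2,p_3)\in\N^3: p_1+p_3\leq n-2,\ p_2+p_3\leq n-2\},
\]
ordered componentwise. Its \emph{base} is the square $p_3=0$, and its \emph{mirror} exchanges $p_1$ and $p_2$.

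Sending $e_i-e_j\in\Phi^+(A_k)$ to $(n-1-k,\ n-j,\ i-1)$ is an order-reversing bijection from $\T_n$ onto the half $p_1\leq p_2$ of $\Pi$. Taking the complement of an ideal and adjoining its mirror image, we identify $J(\T_n)$ with the set of mirror-symmetric ideals of $\Pi$. Under this identification, $\row$ on $\T_n$ becomes $\row^{-1}$ on $\Pi$.

\subsection{Necklaces and Resonance}\label{sec:necklaces}
In passing from $N_t$ to $N_u$ along a necklace, only $t,t+1,\ldots,u-1$ can be removed. Hence
\[
N_t\setminus N_u\subseteq\{t,\ldots,u-1\}\quad\text{and}\quad N_u\setminus N_t\subseteq\{u,\ldots,t-1\}.
\]
This is the noncrossing property mentioned above, usually called weak separation~\cite{OPS}. A necklace defines a permutation of $\Z/q$, which sends $t\in N_t$ to the element that replaces it in $N_{t+1}$ and fixes each $t\notin N_t$. Necklaces are in bijection with move-equivalence classes of reduced plabic graphs, which are planar graphs in a disk with $q$ external vertices~\cite{Postnikov}. The permutation records how the trips of such a graph connect those vertices. We will only use the necklaces themselves.

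\begin{definition}[K.~Dilks, O.~Pechenik, J.~Striker~\cite{DPS}]
An action $g$ on a set $X$ exhibits \emph{resonance with frequency $q$} along a surjection $f:X\to Y$ if there is a nontrivial action of the cyclic group $\langle c\rangle$ of order $q$ on $Y$ such that $f\circ g=c\circ f$.
\end{definition}

\section{History}\label{sec:history}

\subsection{Plane Partitions}
P.~Cameron and D.~Fon-der-Flaass conjectured that a prime $a+b+c-1$ divides the length of every rowmotion orbit on $[a]\times[b]\times[c]$~\cite{CF}. For $c=2$, J.~Striker and N.~Williams showed that rowmotion is the rotation of noncrossing partitions~\cite{SW}. K.~Dilks, O.~Pechenik, and J.~Striker then identified rowmotion on any box with $K$-promotion on rectangular increasing tableaux, which rotates the set of labels that occur~\cite{DPS}. A much finer periodicity was found in~\cite{Pechenik}.

\begin{theorem}[O.~Pechenik]
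If a rectangular increasing tableau has entries at most $q$, then the $q$th power of $K$-promotion fixes its first and last rows and columns.
\end{theorem}

The proof rests on H.~Thomas and A.~Yong's theorem that $K$-jeu de taquin preserves the length of a longest increasing subsequence~\cite{TY}. R.~Patrias and O.~Pechenik used this periodicity to prove the Cameron--Fon-der-Flaass conjecture~\cite{PP}. Permutations and digraphs that rotate under promotion of tableaux have been studied in~\cite{GPPSS,PPS}, and the necklace of Theorem~\ref{thm:main}(3) is a relative of these.

\subsection{ASMs and TSSCPPs}
It was shown in~\cite[Section~8]{SW} that the empty ideal returns to itself after $3n-2$ steps under both actions. The computations there give $\spro^{3n-2}=1$ for $n\leq6$, but orbits of length $57$ for $n=7$. For TSSCPPs, orbits of lengths $26$ and $39$ appear at $n=5$. The search for noncrossing objects was restated in the last section of~\cite{DPS} as the problem of finding natural maps along which these actions resonate with frequency $3n-2$. We know of no earlier solution to either problem.

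The theory of increasing tableaux does not apply to superpromotion as it stands. The walks of Section~\ref{sec:walks} are our substitute for increasing subsequences. The unfolding of Section~\ref{sec:tsscpp} is in the spirit of the embeddings of staircases and triangles into rectangles in~\cite{PW,GR}.

\section{Machinery}\label{sec:machinery}

\subsection{Schedules}
We will need to compare several orders of toggling element by element. The following bookkeeping is a form of the recombination of D.~Einstein and J.~Propp~\cite{EP}; see also~\cite{Vorland}.

\begin{definition}
A \emph{schedule} on $\mathcal P$ is a function $\tau:\mathcal P\to\mathbb R$ such that $\tau(p)-\tau(p')\notin\Z$ whenever $p$ and $p'$ form a cover. Let an order ideal evolve for all time, toggling each $p$ at the moments $\tau(p)+t$ for $t\in\Z$. Its \emph{history} is the function $s$ with $s(p,t)=1$ if $p$ is present just before the moment $\tau(p)+t$, and $s(p,t)=0$ otherwise. We write $\Hist(\tau)$ for the set of histories.
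\end{definition}

Toggles are invertible, so $\Hist(\tau)$ has $|J(\mathcal P)|$ elements. It is closed under translation in $t$. Suppose that the values of $\tau$ lie in an interval of length less than one, and let $g$ toggle the elements in increasing order of $\tau$. Then the histories are the functions $s(p,t)=[\,p\in g^t(I)\,]$ for $I\in J(\mathcal P)$.

\begin{lemma}\label{lem:schedule}\leavevmode
\begin{enumerate}
\item $\Hist(\tau)$ depends only on the integers $\lfloor\tau(p)-\tau(p')\rfloor$ for covers $p\lessdot p'$.
\item For $\theta:\mathcal P\to\Z$, sending $s$ to $s(p,t+\theta(p))$ is a bijection $\Hist(\tau)\to\Hist(\tau+\theta)$.
\item For an order-reversing automorphism $\rho$ of the Hasse diagram, sending $s$ to $1-s(\rho p,t)$ is a bijection $\Hist(\tau)\to\Hist(\tau\circ\rho)$.
\end{enumerate}
\end{lemma}

\begin{proof}
A function is a history when the present elements always form an ideal and each toggle obeys the toggle rule. Both conditions depend only on how the toggles of the two elements of each cover interleave, which gives (1). Part (2) only renumbers the toggles of each element. Part (3) holds because complementation commutes with toggling.
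\end{proof}

The next lemma lets us prove an identity by proving half of it on one face of the poset.

\begin{lemma}\label{lem:half}
Let $\rho$ be a permutation of $\mathcal P$, let $d:\mathcal P\to\Z$, and suppose that
\[
(\Gamma s)(p,t)=1-s(\rho p,\,t+d(p))
\]
defines a permutation $\Gamma$ of $\Hist(\tau)$. Fix $p$, and suppose that $s(p,t)=0$ implies $s(\rho p,t+d(p))=1$ for all $s$ and $t$. Then $(\Gamma s)(p',t)=s(p',t)$ for all $s$, all $t$, and all $p'$ in the $\rho$-orbit of $p$.
\end{lemma}

\begin{proof}
The hypothesis gives $s(p,t)\geq(\Gamma s)(p,t)\geq(\Gamma^2s)(p,t)\geq\cdots$. Since $\Gamma$ has finite order, these are all equalities. Now suppose that $\Gamma s$ and $s$ agree at $\rho p'$ for all $s$. By the formula for $\Gamma$, the histories $\Gamma^2s$ and $\Gamma s$ agree at $p'$. As $\Gamma s$ ranges over all histories, the conclusion holds at $p'$.
\end{proof}

\subsection{Sweeping a Path}
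A \emph{path} is an integer-valued function $h$ on an interval of $\Z$ with $h(k)-h(k-1)=\pm1$. Its $k$th step is $U$ or $D$ according to this sign. We will encode each layer of an ideal by a path. Toggling one column of the layer then raises a valley or lowers a peak at one position, unless the result would not be an ideal. A \emph{sweep} does this at every interior position, from left to right.

Let $h'$ be the result of sweeping $h$. We write $w_k$ for the $k$th step of $h$, and $w'_k$ for the $(k-1)$st step of $h'$. We call $w$ the \emph{word} of $h$ and $w'$ the \emph{shifted word} of $h'$. The letter $k$ is \emph{spoiled} if $w_k=U$ and $w'_k=D$.

\begin{lemma}\label{lem:spoil}
Let $k$ be an interior position. If the letter $k+1$ is spoiled, then $h'(k-1)=h(k)+1=h(k+1)$, and the sweep was unable to raise this valley.
\end{lemma}

\begin{proof}
When the sweep reaches $k$, the three relevant heights are $h'(k-1)$, $h(k)$, and $h(k+1)=h(k)+1$. If $h'(k-1)=h(k)-1$, nothing changes and $w'_{k+1}=U$. If $h'(k-1)=h(k)+1$ and the valley is raised, then again $w'_{k+1}=U$.
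\end{proof}

\begin{lemma}\label{lem:necklace}
Let $(h^t)_{t\in\Z}$ be paths on $[0,\ell]$, each obtained from the previous one by a sweep that raises every valley it meets. Suppose that $h^{t+q}=h^t$ for some $q\geq\ell$. Then
\[
N_t=\{t+k-1 \bmod q:\ \text{the $k$th step of $h^t$ is $U$}\}
\]
is a Grassmann necklace that determines $(h^t)$. Replacing $(h^t)$ by $(h^{t+1})$ rotates it. If it is fixed by rotation, then every $h^t$ has the form $U\cdots UD\cdots D$.
\end{lemma}

\begin{proof}
A sweep fixes the endpoints, so the sets $N_t$ have equal size. Since $q\geq\ell$, the set $N_t$ determines the steps of $h^t$. By Lemma~\ref{lem:spoil}, if step $k\geq2$ of $h^t$ is $U$, then so is step $k-1$ of $h^{t+1}$. This says that $N_t\setminus\{t\}\subseteq N_{t+1}$. The statement about rotation is immediate. If the necklace is fixed, then $h^{t+1}=h^t$, so every $U$ after the first step is preceded by a $U$.
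\end{proof}

\section{Plane Partitions}\label{sec:pp}

Let $Q$ be a finite order ideal of $\N^3$, and write $|p|=p_1+p_2+p_3$. By Lemma~\ref{lem:schedule}(1), all schedules $\alpha\cdot p$ with $\alpha\in(-1,0)^3$ have the same histories. Taking $\alpha$ small shows that these are the rowmotion histories $s(p,t)=[\,p\in\row^t(I)\,]$. One such schedule is $-|p|/2$, which alternately toggles all even ranks and all odd ranks.

For $0<\varepsilon\ll\eta\ll1$, take $\alpha=(\varepsilon-1,-\varepsilon,-\eta)$ and add $p_1$. We obtain the schedule $\varepsilon(p_1-p_2)-\eta p_3$. It defines an action $\Lambda$ that sweeps the layers of $Q$ in decreasing order of $p_3$. By Lemma~\ref{lem:schedule}(2), the histories of $\Lambda$ are
\begin{equation}\label{eq:recombine}
s'(p,t)=s(p,t+p_1).
\end{equation}

Now let $Q$ be the box $0\leq p_1<a$, $0\leq p_2<b$, $0\leq p_3<c$, and let $q=a+b+c-1$. Write $p^*=(a-1,b-1,c-1)-p$. The \emph{boundary} consists of the elements with some coordinate equal to its least or greatest value. The following is essentially O.~Pechenik's theorem~\cite{Pechenik} in the language of order ideals. We prove it because we need this exact form, and because the proof is the model for Section~\ref{sec:asm}.

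\begin{theorem}\label{thm:box}
For $p$ on the boundary of the box, $p\in I$ if and only if $p^*\notin\row^{|p^*|+1}(I)$.
\end{theorem}

\begin{proof}
Take $\tau(p)=-|p|/2$. Since $\tau(p^*)+|p^*|$ differs from $\tau(p)$ by a constant, Lemma~\ref{lem:schedule} shows that $(\Gamma s)(p,t)=1-s(p^*,t+|p^*|+1)$ permutes the rowmotion histories. By Lemma~\ref{lem:half} and the symmetry among the three coordinates, it suffices to show that $s(p,t)=0$ implies $s(p^*,t+|p^*|+1)=1$ when $p_3=c-1$. Put $k=b+p_1-p_2$. By~\eqref{eq:recombine}, we must show that
\[
p\notin I\quad\Longrightarrow\quad p^*\in\Lambda^k(I).
\]

Encode the layer $p_3=c-j$ by a path on $[0,a+b]$ with $a$ steps $U$ and $b$ steps $D$. Let $\delta_j(i)$ count the $D$'s among its first $i$ steps. An element $u$ of this layer is present exactly when $\delta_j(b+u_1-u_2)\leq b-1-u_2$. The paths form an ideal exactly when $\delta_{j+1}\leq\delta_j$ for all $j<c$. The action $\Lambda$ sweeps the paths in the order $j=1,\ldots,c$.

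A \emph{walk} moves among the sites $(j,i)$. It may go from $(j,i)$ to $(j+1,i)$ at no cost. It may also go to $(j,i+1)$, paying $1$ if the letter $i+1$ of word $j$ is $D$. In the words of an ideal, the value $\delta_j(i)$ increases along a walk by at most its cost.

We claim that a walk from $(1,i)$ to $(c,y)$ in $I$, with $i\geq1$, yields a walk from $(1,i-1)$ to $(c,y-1)$ in $\Lambda(I)$ of no greater cost. Replace the words by the shifted new words, one at a time, for $j=1,\ldots,c$. The cost can only rise if the walk passes over a spoiled letter of word $j$. Let $m+1$ be the first such letter. By Lemma~\ref{lem:spoil}, we have $j<c$ and $\delta_{j+1}(m)=\delta_j(m)$ in $I$. Suppose the walk leaves layer $j$ at position $z>m$. We let it leave at $m$ instead, and follow layer $j+1$ as far as $z$. This costs $\delta_{j+1}(z)-\delta_{j+1}(m)\leq\delta_j(z)-\delta_j(m)$, so no more than before. After all $c$ replacements, subtracting $1$ from every position proves the claim.

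If $p\notin I$, then $\delta_1(k)\geq b-p_2$. Following layer $1$ gives a walk from $(1,k)$ to $(c,a+b)$ of cost at most $p_2$. So $\Lambda^k(I)$ has a walk from $(1,0)$ to $(c,a+b-k)$ of cost at most $p_2$. Thus $\delta_c(a+b-k)\leq p_2$ in $\Lambda^k(I)$, which says that $p^*$ is present.
\end{proof}

For the schedule $-|p|/2$, the two toggles compared in Theorem~\ref{thm:box} occur exactly $q/2$ apart. So for $p$ on the boundary,
\begin{equation}\label{eq:realtime}
p\text{ is present at a moment }\theta\iff p^*\text{ is absent at the moment }\theta+q/2.
\end{equation}
In particular, the boundary has period $q$.

\begin{proof}[Proof of Theorem~\ref{thm:main}(3)]
Let $h^t$ be the path of
\begin{equation}\label{eq:slice}
\{(p_1,p_2):(p_1,p_2,0)\in\row^{t+p_1}(I)\}.
\end{equation}
By~\eqref{eq:recombine}, these are the successive states of the layer $p_3=0$ under $\Lambda$. No element of this layer covers an element outside it, so every valley is raised. The sequence has period $q\geq a+b$, and Lemma~\ref{lem:necklace} applies.
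\end{proof}

\section{ASMs}\label{sec:asm}

Throughout this section, $n\geq2$. Our goal is the following theorem.

\begin{theorem}\label{thm:quarter}
For every $I\in J(\A_n)$ and every $x$ in the frame,
\[
x\in I\iff\rho x\notin\spro^{\,n-1-x_0}(I).
\]
Consequently, $I$ and $\spro^{3n-2}(I)$ agree on the frame.
\end{theorem}

The second statement follows by applying the first to $x$, $\rho x$, $\rho^2x$, and $\rho^3x$, since
\[
\sum_{i=0}^3(n-1-x_i)=4(n-1)-(n-2)=3n-2.
\]

\subsection{A Hidden Symmetry}
The definition of superpromotion singles out the coordinate $x_3$, but its histories do not. Call $\alpha\in\mathbb R^4$ \emph{admissible} if $\alpha_0<\alpha_1<\alpha_2<\alpha_3<\alpha_0+1$. Going up a cover changes $\alpha\cdot x$ by one of
\[
\alpha_1-\alpha_0,\ \ \alpha_3-\alpha_0,\ \ \alpha_3-\alpha_2\in(0,1),\qquad\text{or by}\qquad\alpha_1-\alpha_2\in(-1,0).
\]
By Lemma~\ref{lem:schedule}(1), all admissible schedules $\alpha\cdot x$ have the same histories. Taking $\alpha=(-\varepsilon,0,\varepsilon,\eta)$ with $0<\varepsilon\ll\eta\ll1$ shows that these are the histories of $\spro$.

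\begin{lemma}\label{lem:gamma}
The formula $(\Gamma s)(x,t)=1-s(\rho x,\,t+n-1-x_0)$ permutes the histories of $\spro$.
\end{lemma}

\begin{proof}
If $\alpha$ is admissible, then so is $\beta=(\alpha_3-1,\alpha_0,\alpha_1,\alpha_2)$, and $\alpha\cdot\rho x-x_0=\beta\cdot x$. Apply parts (3) and (2) of Lemma~\ref{lem:schedule}, and translate $t$ by $n-1$.
\end{proof}

Let $\Psi$ be the action that toggles the layers in \emph{decreasing} order of $x_3$, each still from left to right. Its schedule is obtained from the admissible vector $(-\varepsilon,0,\varepsilon,1-\eta)$ by subtracting $x_3$. So its histories are $s'(x,t)=s(x,t-x_3)$, where $s$ is a history of $\spro$. The main step in the proof is the following.

\begin{proposition}\label{prop:half}
If $x_0=0$ and $x\notin I$, then $\rho x\in\Psi^{\,n-1-x_3}(I)$.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:quarter}, assuming Proposition~\ref{prop:half}]
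Let $x_0=0$ and $s(x,t)=0$. Then $s'(x,t+x_3)=0$, so $s'(\rho x,t+n-1)=1$. The last coordinate of $\rho x$ is zero, so $s(\rho x,t+n-1)=1$. Every element of the frame lies in the $\rho$-orbit of such an $x$. Now apply Lemmas~\ref{lem:gamma} and~\ref{lem:half}.
\end{proof}

\subsection{Walks}\label{sec:walks}
For $1\leq j\leq n$, \emph{layer $j$} is the set of elements with $x_3=n-j$; layer $1$ is empty. The part of an ideal $I$ in layer $j$ is encoded by a Dyck path $h_j$ on $[n-j,n+j]$, with
\begin{equation}\label{eq:dyck}
x\in I\iff h_j(n+x_2-x_0)\geq x_1+2.
\end{equation}
The two sides of this inequality have the same parity. Extend $h_j$ to all of $\Z$ by $U$ steps on the left and $D$ steps on the right. The covers between layers say that the paths form an ideal exactly when
\begin{equation}\label{eq:nest}
h_{j+1}(k-1)\geq h_j(k)\quad\text{and}\quad h_{j+1}(k+1)\geq h_j(k)\qquad(j<n,\ k\in\Z).
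\end{equation}
Here again the two sides have the same parity, and the inequalities are automatic where $h_j(k)\leq1$.

Let $\delta_j(k)$ count the $D$ steps of $h_j$ at positions up to $k$, so that $h_j(k)=k-n+j-2\delta_j(k)$. Then~\eqref{eq:nest} is equivalent to
\begin{equation}\label{eq:delta}
\delta_{j+1}(k-1)\leq\delta_j(k)\quad\text{and}\quad\delta_{j+1}(k+1)\leq\delta_j(k)+1,
\end{equation}
with equality in the same cases.

The action $\Psi$ sweeps $h_1,\ldots,h_n$ in this order. Words and shifted words are now indexed by $\Z$. Since a Dyck path begins with $U$ and ends with $D$, they can differ only at letters $k+1$ with $n-j<k<n+j$. Lemma~\ref{lem:spoil} therefore describes all spoiled letters.

\begin{definition}
Given a word in $\{U,D\}^{\Z}$ for each layer, a \emph{walk} is a sequence of sites $(j,k)$ joined by the following moves:
\begin{enumerate}
\item an \emph{advance} $(j,k)\to(j,k+1)$, which costs $1$ if letter $k+1$ of word $j$ is $D$, and $0$ otherwise;
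\item a \emph{slant} $(j,k)\to(j+1,k+1)$, which costs $1$;
\item a \emph{jump} $(j,k)\to(j+1,l)$, which costs $0$, and is allowed when $l\leq k$ and letter $l$ of word $j+1$ is $U$.
\end{enumerate}
\end{definition}

\begin{lemma}\label{lem:cost}
In the words of an order ideal, $\delta_j(k)$ increases along a walk by at most the cost of the walk.
\end{lemma}

\begin{proof}
This is clear for an advance, and it is~\eqref{eq:delta} for a slant. For a jump, we have $\delta_{j+1}(l)=\delta_{j+1}(l-1)\leq\delta_j(l)\leq\delta_j(k)$.
\end{proof}

The next lemma says that a walk can always be diverted around spoiled letters.

\begin{lemma}\label{lem:divert}
Let $2\leq j<n$. Let $w$ and $W$ be the words of layers $j$ and $j+1$ of $I$, and let $w'$ be the shifted word of layer $j$ of $\Psi(I)$. Consider a walk from a layer below $j$ to a layer above $j$, with the words $w$ and $W$ in layers $j$ and $j+1$ and arbitrary words elsewhere. After $w$ is replaced by $w'$, there is a walk with the same endpoints and no greater cost.
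\end{lemma}

\begin{proof}
Write $h$ and $H$ for the paths $h_j$ and $h_{j+1}$ of $I$, and let $\delta_j$ and $\delta_{j+1}$ refer to these. Write $h'$ for the swept path. Both pairs $(h,H)$ and $(h',H)$ satisfy~\eqref{eq:nest}, since each occurs in an order ideal.

Say that the walk \emph{uses} a letter $k+1$ with $w_{k+1}=U$ if it advances or jumps to $(j,k+1)$. If it uses no spoiled letter, we keep it unchanged. Otherwise, let $k+1$ be the first spoiled letter that it uses, and let $v$ be the site just before $(j,k+1)$. Then
\[
v=(j,k)\qquad\text{or}\qquad v=(j-1,m)\ \text{ with } m\geq k+1.
\]
The part of the walk up to $v$ remains valid and costs no more than before.

Let $(j+1,y)$ be the first site of the walk in layer $j+1$, and let $\kappa\geq0$ be the old cost from $v$ to this site. The move from $v$ to $(j,k+1)$ was free, so Lemma~\ref{lem:cost} gives
\begin{equation}\label{eq:kappa}
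\kappa\geq\delta_{j+1}(y)-\delta_j(k+1)=\delta_{j+1}(y)-\delta_j(k).
\end{equation}
If $y\leq k+1$, then the walk entered layer $j+1$ by a jump, so $W_y=U$. We must go from $v$ to $(j+1,y)$ at cost at most $\kappa$, using $w'$.

By Lemma~\ref{lem:spoil}, we have $h'(k-1)=h(k+1)=h(k)+1$, and raising $h(k)$ by $2$ would violate~\eqref{eq:nest}. Hence $H(k-1)=h(k)$ or $H(k+1)=h(k)$.

\emph{Case 1: $H(k-1)=h(k)$.} Since $H(k)\geq h(k+1)$, we have $W_k=U$. Since $h'(k-2)\leq H(k-1)<h'(k-1)$, we have $w'_k=U$. So we are either at $(j,k)$ already or can jump there from $v$.

If $y\leq k$, we then jump to $(j+1,y)$. If $y>k$, we jump to $(j+1,k)$ and advance to $(j+1,y)$. Since $\delta_{j+1}(k)=\delta_{j+1}(k-1)=\delta_j(k)$, this costs $\delta_{j+1}(y)-\delta_j(k)$, which is at most $\kappa$ by~\eqref{eq:kappa}.

\emph{Case 2: $H(k+1)=h(k)$.} Both $H(k)$ and $H(k+2)$ are at least $h(k+1)$, so $W_{k+1}=D$ and $W_{k+2}=U$. In particular, $y\neq k+1$.

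Suppose that $y\geq k+2$. We can reach $(j+1,k+2)$ at cost $1$: from $(j,k)$ by a slant and an advance, and from $(j-1,m)$ by a slant and a jump. We then advance to $(j+1,y)$. Since $\delta_{j+1}(k+2)=\delta_{j+1}(k+1)=\delta_j(k)+1$, the total cost is $\delta_{j+1}(y)-\delta_j(k)\leq\kappa$.

Suppose instead that $y\leq k$. If $v=(j,k)$, we jump directly to $(j+1,y)$. Otherwise it suffices to find $l$ with $y\leq l\leq k$ and $w'_l=U$, for then we can jump from $v$ to $(j,l)$ and on to $(j+1,y)$. If there were no such $l$, we would have
\[
h'(y-2)=h'(k-1)+(k-y+1)=h(k)+k-y+2.
\]
But $W_y=U$ gives
\[
H(y-1)=H(y)-1\leq H(k+1)+(k-y)=h(k)+k-y.
\]
This contradicts $H(y-1)\geq h'(y-2)$.
\end{proof}

\subsection{Proof of the Quarter-Turn}
Let $\lambda_j(I)$ be the position of the last $U$ step of $h_j$. The function $h_j(k)+k$ increases by $2$ at each $U$ step, is unchanged at each $D$ step, and ends at the value $n+j$. Hence
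\begin{equation}\label{eq:last}
\lambda_j(I)>k\iff h_j(k)+k<n+j.
\end{equation}

\begin{lemma}\label{lem:transport}
Let $j\geq2$. If $I$ has a walk from $(j,\lambda_j(I))$ to $(n,y)$, then $\Psi(I)$ has a walk from $(j-1,\lambda_{j-1}(\Psi I))$ to $(n,y-1)$ of no greater cost.
\end{lemma}

\begin{proof}
Put $\lambda=\lambda_j(I)$ and $\lambda'=\lambda_{j-1}(\Psi I)$, and let $h'$ be path $j-1$ of $\Psi(I)$. Layer $j-1$ is swept before layer $j$, so~\eqref{eq:nest} gives
\[
h'(\lambda-2)\leq h_j(\lambda-1)=n+j-1-\lambda.
\]
By~\eqref{eq:last}, we have $\lambda'+1\geq\lambda$. We may therefore begin the walk with a jump from $(j-1,\lambda'+1)$ to $(j,\lambda)$.

Now replace the words of layers $j,j+1,\ldots,n$, in this order, by the shifted words of $\Psi(I)$. For the layers below $n$, we use Lemma~\ref{lem:divert}. In layer $n$ every valley is raised, so no letter is spoiled and the walk needs no change. Finally, subtract $1$ from every position.
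\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:half}]
Let $j=n-x_3=x_1+x_2+2$. Since $x\notin I$, equation~\eqref{eq:dyck} gives $h_j(n+x_2)\leq x_1$. By~\eqref{eq:last}, we have $\lambda_j(I)\geq n+x_2+1$. Making $x_3$ slants gives a walk of cost $x_3$ from $(j,\lambda_j(I))$ to $(n,\lambda_j(I)+x_3)$.

Apply Lemma~\ref{lem:transport} $j-1$ times. In $\Psi^{j-1}(I)$ we obtain a walk of cost at most $x_3$ from $(1,n)$ to $(n,y)$, where
\[
y=\lambda_j(I)+x_3-(j-1)\geq n+x_3-x_1.
\]
Since $\delta_1(n)=0$, Lemma~\ref{lem:cost} gives $\delta_n(n+x_3-x_1)\leq x_3$ in this ideal. Therefore
\[
h_n(n+x_3-x_1)\geq n-x_3-x_1=x_2+2.
\]
By~\eqref{eq:dyck}, the element $\rho x=(x_1,x_2,x_3,0)$ lies in $\Psi^{j-1}(I)$.
\end{proof}

\subsection{The ASM Necklace}

\begin{proof}[Proof of Theorem~\ref{thm:main}(1)]
Let $h^t$ be the path $h_n$ of $\spro^t(I)$. Superpromotion sweeps this path and raises every valley. Layer $n$ lies in the frame, so the sequence has period $3n-2\geq2n$. Lemma~\ref{lem:necklace} gives the necklace.

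If this necklace were fixed by rotation, all of layer $n$ would be present at all times. But $x=(0,n-2,0,0)$ and $\rho x=(n-2,0,0,0)$ both lie in layer $n$, contradicting Theorem~\ref{thm:quarter}.
\end{proof}

By Theorem~\ref{thm:quarter}, the necklace determines all four frozen corners of the ASM at all times. Conversely, these determine the necklace.

\begin{example}
For $n=3$, the seven ASMs form one orbit. Starting from the empty ideal, the paths $h^0,\ldots,h^6$ are
\[
UDUDUD,\ \ UUDUDD,\ \ UUUDDD,\ \ UUDDUD,\ \ UDUUDD,\ \ UUUDDD,\ \ UUDUDD.
\]
The necklace is $(024,\,124,\,234,\,034,\,046,\,056,\,026)$. Its seven rotations correspond to the seven ASMs.
\end{example}

We now prove the statement about matrices from the introduction.

\begin{corollary}
If the $1$ in the last column of $A$ is in row $i$, then the $1$ in the first row of $\spro^{n-1}(A)$ is in column $i$. The position of the $1$ in each of the four outer rows and columns has period $3n-2$.
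\end{corollary}

\begin{proof}
For $1\leq m\leq n-1$, let $x=(0,n-1-m,m-1,0)$. It is the only element of the chain at $(m,n-1)$, and $\rho x$ is the only element of the chain at $(1,m)$. By~\eqref{eq:height}, $x$ is present exactly when the $1$ in the last column lies in one of the first $m$ rows. Likewise, $\rho x$ is absent exactly when the $1$ in the first row lies in one of the first $m$ columns. The first statement now follows from Theorem~\ref{thm:quarter}. The second holds because the outer rows and columns are determined by the frame.
\end{proof}

The theorem also accounts for the exact periodicity found by computer in~\cite{SW}.

\begin{corollary}
For $2\leq n\leq6$, we have $\spro^{3n-2}=1$. For $2\leq n\leq5$, an ASM is determined by its necklace.
\end{corollary}

\begin{proof}
For $n\leq5$, the frame is all of $\A_n$. For $n=6$, it misses only $z=(1,1,1,1)$. A history and its translate by $16$ agree away from $z$. If some toggle of $z$ has no effect, then the state of $z$ at that moment is forced by its covers. The two histories then agree at that moment, and hence always. Otherwise $z$ changes at every toggle, and so has period $2$.
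\end{proof}

Theorem~\ref{thm:quarter} does not extend beyond the frame. For $n=6$, there are orbits of lengths $2$ and $4$~\cite{SW}, and on these the equivalence fails at $z=\rho z$.

\section{TSSCPPs}\label{sec:tsscpp}

\subsection{Unfolding the Pyramid}
A TSSCPP is by definition a plane partition in a cube of side $2n$. To respect the dynamics, we instead arrange six copies of $\Pi$ as a pinwheel in a cube of side $2n-1$.

Let $C=\{-(n-1),\ldots,n-1\}^3$, and let $r(X,Y,Z)=(Y,Z,X)$. Define the \emph{sector}
\[
S=\{(X,Y,Z)\in C: X\leq-1,\ Y\geq0,\ Z\geq1\}.
\]
Its points have sign pattern $(-,+,+)$ or $(-,0,+)$. Hence the six sets $\pm r^iS$ partition the points of $C$ that have both a positive and a negative coordinate. The translation $(X,Y,Z)=(p_3-n+1,\ p_1,\ p_2+1)$ identifies the pyramid with
\[
\Pi=\{(X,Y,Z)\in S: X+Y\leq-1,\ X+Z\leq0\}.
\]
Its base lies on the boundary of $C$, and its mirror is $(X,Y,Z)\mapsto(X,Z-1,Y+1)$. Let
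\[
G^+=\{p\in C: p\geq0,\ p\neq0\}\ \cup\ \bigcup_{i=0}^2r^i(S\setminus\Pi),\qquad G^-=-G^+.
\]
Then $C$ is the disjoint union of $G^+$, $G^-$, the origin, and the six pyramids $\pm r^i\Pi$.

For $1\leq c\leq n-1$, the elements $u_c=(-c,0,c)$ and $v_c=(-c,c-1,1)$ of $\Pi$ are mirror images of each other.

\begin{lemma}\label{lem:pinwheel}\leavevmode
\begin{enumerate}
\item Every upper cover of an element of $G^+$ lies in $G^+$.
\item An element of $\Pi$ has its upper covers in $\Pi\cup G^+$ and its lower covers in $\Pi\cup G^-$.
\item Up to a power of $r$, each minimal element of $G^+$ covers both $v_c$ and $-r^2u_c$, or both $u_c$ and $-rv_c$, for some $c$.
\end{enumerate}
\end{lemma}

\begin{proof}
An upper cover of a point of $S$ either lies in $S$ or is nonnegative and nonzero. Since $\Pi$ is an order ideal of $S$, this proves (1) and the first half of (2).

A lower cover of $(X,Y,Z)\in\Pi$ that is not in $\Pi$ has the form $(X,-1,Z)$ or $(X,Y,0)$. The first equals $-r(-Z,-X,1)$, and $(-Z,-X,1)\in S\setminus\Pi$ because $-Z-X\geq0$. The second is nonpositive and nonzero if $Y=0$. If $Y\geq1$, it equals $-r^2(-Y,0,-X)$, and $(-Y,0,-X)\in S\setminus\Pi$ because $-Y-X\geq1$. So these covers lie in $G^-$, which proves (2).

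For (3), a nonnegative minimal element of $G^+$ is a rotation of $(0,0,1)$. Let $(X,Y,Z)\in S\setminus\Pi$ be minimal in $G^+$. If $X+Y\geq0$, then minimality forces $X+Y=0$ and $Z=1$. If $X+Z\geq1$, then it forces $X+Z=1$ and $Y=0$. So, up to rotation, every minimal element is $(-c,c,1)$ or $(1-c,0,c)$ with $1\leq c\leq n-1$. The first covers $v_c$ and $(-c,c,0)=-r^2u_c$. The second covers $u_c$ and $(1-c,-1,c)=-rv_c$.
\end{proof}

\begin{definition}
Let $K$ be a mirror-symmetric ideal of $\Pi$, and let $\epsilon\in\{0,1\}$. The \emph{unfolding} of $(K,\epsilon)$ is
\[
\widehat K=G^-\ \cup\ \bigcup_{i=0}^2r^i\bigl(K\cup-(\Pi\setminus K)\bigr),
\]
with the origin adjoined if $\epsilon=1$.
\end{definition}

The unfolding is invariant under $r$, and it satisfies
\begin{equation}\label{eq:selfcomp}
p\in\widehat K\iff-p\notin\widehat K\qquad(p\neq0).
\end{equation}

\begin{theorem}\label{thm:unfold}
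The unfolding $\widehat K$ is an order ideal of $C$. Toggling all elements of $C$ with a given parity of $X+Y+Z$ gives the unfolding of a new pair. This pair is obtained by toggling in $K$ all elements of $\Pi$ of that parity, and changing $\epsilon$ if the parity is even.

Consequently, $J(\T_n)\times\{0,1\}$, with $\row$ acting on the first factor and the transposition acting on the second, embeds equivariantly in $J([2n-1]^3)$ under $\row$.
\end{theorem}

\begin{proof}
The upper covers of the origin lie in $G^+$, and its lower covers lie in $G^-$. Combine this with parts (1) and (2) of Lemma~\ref{lem:pinwheel} and their images under $\pm r^i$. We find that every cover $p\lessdot p'$ of $C$ lies inside one pyramid, or has $p\in G^-$, or has $p'\in G^+$. Since $G^-$ is present and $G^+$ is absent, $\widehat K$ is an ideal.

For the same reason, an element of a pyramid is toggled exactly as the corresponding element of $\Pi$ is toggled in $K$, and the origin changes at each of its toggles. Both $r$ and negation preserve parity. So does the mirror, so $K$ stays symmetric.

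It remains to see that $G^+$ and $G^-$ do not change. A nonminimal element of $G^+$ has a lower cover in $G^+$, which is absent. Since $K$ is symmetric, it contains both or neither of $u_c$ and $v_c$. So exactly one element of each pair in Lemma~\ref{lem:pinwheel}(3) lies in $\widehat K$, and each minimal element of $G^+$ also has an absent lower cover. Hence no element of $G^+$ can be added. None of these covers is the origin, so~\eqref{eq:selfcomp} shows that no element of $G^-$ can be removed.

On a ranked poset, toggling the ranks of one parity and then those of the other is conjugate to rowmotion~\cite[Lemma~5.1]{SW}. Applying this to $\T_n$ and to $C$ gives the last statement.
\end{proof}

\subsection{The TSSCPP Necklace}
The base of $\Pi$ corresponds to the roots $e_1-e_j$ in all the layers of $\T_n$.

\begin{theorem}\label{thm:base}
For every $I\in J(\T_n)$, the ideals $I$ and $\row^{3n-2}(I)$ contain the same roots $e_1-e_j$ in every layer.
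\end{theorem}

\begin{proof}
Let a symmetric ideal of $\Pi$ evolve under the schedule $-(X+Y+Z)/2$, whose histories are those of rowmotion. By Theorem~\ref{thm:unfold}, its unfolding evolves in $C$ under the same schedule. For this cube, $q=3(2n-1)-1=2(3n-2)$ and $p^*=-p$.

Let $p$ lie in the base. By~\eqref{eq:realtime}, $p$ is present at a moment $\theta$ if and only if $-p$ is absent at the moment $\theta+3n-2$. By~\eqref{eq:selfcomp}, this holds if and only if $p$ is present at the moment $\theta+3n-2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(2)]
Return to the coordinates $(p_1,p_2,p_3)$, and let $K$ be the symmetric ideal of $\Pi$ corresponding to the given TSSCPP. Define $h^t$ by~\eqref{eq:slice}, with $K$ in place of $I$. These paths have $2n-2$ steps. By~\eqref{eq:recombine}, they are the successive states of the base under $\Lambda$, and every valley is raised. They have period $3n-2$ by Theorem~\ref{thm:base}.

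Lemma~\ref{lem:necklace} gives a necklace that is rotated by rowmotion on $\Pi$. Rowmotion on $\T_n$ rotates it one step in the opposite direction.

If the necklace were fixed, the whole base would lie in $\row^t(K)$ for every $t$. But the base contains the maximal element $(n-2,n-2,0)$ of $\Pi$. A maximal element can lie in $\row(K)$ only as one of its generators, and then it does not lie in $K$. This contradiction completes the proof.
\end{proof}

\begin{thebibliography}{99}

\bibitem{CF} P.~Cameron and D.~Fon-der-Flaass, \emph{Orbits of antichains revisited}, European J. Combin. \textbf{16} (1995), 545--554.

\bibitem{DPS} K.~Dilks, O.~Pechenik, and J.~Striker, \emph{Resonance in orbits of plane partitions and increasing tableaux}, J. Combin. Theory Ser. A \textbf{148} (2017), 244--274.

\bibitem{EP} D.~Einstein and J.~Propp, \emph{Combinatorial, piecewise-linear, and birational homomesy for products of two chains}, Algebr. Comb. \textbf{4} (2021).

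\bibitem{EKLP} N.~Elkies, G.~Kuperberg, M.~Larsen, and J.~Propp, \emph{Alternating-sign matrices and domino tilings I}, J. Algebraic Combin. \textbf{1} (1992), 111--132.

\bibitem{GPPSS} C.~Gaetz, O.~Pechenik, S.~Pfannerer, J.~Striker, and J.~Swanson, \emph{Promotion permutations for tableaux}, Comb. Theory \textbf{4} (2024).

\bibitem{GR} D.~Grinberg and T.~Roby, \emph{Iterative properties of birational rowmotion II: rectangles and triangles}, Electron. J. Combin. \textbf{22} (2015).

\bibitem{OPS} S.~Oh, A.~Postnikov, and D.~Speyer, \emph{Weak separation and plabic graphs}, Proc. Lond. Math. Soc. \textbf{110} (2015), 721--754.

\bibitem{PP} R.~Patrias and O.~Pechenik, \emph{Dynamics of plane partitions: proof of the Cameron--Fon-Der-Flaass conjecture}, Forum Math. Sigma \textbf{8} (2020).

\bibitem{PPS} R.~Patrias, O.~Pechenik, and J.~Striker, \emph{Promotion digraphs}, preprint, 2025.

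\bibitem{Pechenik} O.~Pechenik, \emph{Promotion of increasing tableaux: frames and homomesies}, Electron. J. Combin. \textbf{24} (2017).

\bibitem{PW} S.~Pon and Q.~Wang, \emph{Promotion and evacuation on standard Young tableaux of rectangle and staircase shape}, Electron. J. Combin. \textbf{18} (2011).

\bibitem{Postnikov} A.~Postnikov, \emph{Total positivity, Grassmannians, and networks}, arXiv:math/0609764.

\bibitem{SW} J.~Striker and N.~Williams, \emph{Promotion and rowmotion}, European J. Combin. \textbf{33} (2012), 1919--1942; arXiv:1108.1172.

\bibitem{TY} H.~Thomas and A.~Yong, \emph{A jeu de taquin theory for increasing tableaux, with applications to $K$-theoretic Schubert calculus}, Algebra Number Theory \textbf{3} (2009), 121--148.

\bibitem{Vorland} C.~Vorland, \emph{Homomesy in products of three chains and multidimensional recombination}, Electron. J. Combin. \textbf{26} (2019).

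\bibitem{Wieland} B.~Wieland, \emph{A large dihedral symmetry of the set of alternating sign matrices}, Electron. J. Combin. \textbf{7} (2000).

\end{thebibliography}

\end{document}
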